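\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\bo}{{\rm O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\trn}[1]{\|#1\|_{\rm tr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title[Determinants of perturbed polyharmonic operators]{The determinant of one-dimensional polyharmonic operators: complete asymptotics and perturbations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
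We find the complete large-$n$ expansion, with an exact remainder, of the regularised determinant of $P_n=(-1)^n\partial_x^{2n}$ on $(0,T)$ with Dirichlet boundary conditions. We then prove the conjecture of Freitas and Lipovsk\'y that uniformly bounded terms of order $m\leq 2n-2$ change $\log(\det P_n)$ by $\bo(1/n)$, and obtain the exact order of the largest possible change for each $m$. This follows from a necessary and sufficient condition on the growth of the bounds imposed on the coefficients. Finally, we extend the complete expansion to operators with variable coefficients in all orders, including $2n-1$ and $2n$.
\end{abstract}

\maketitle

\section{Introduction}

Consider an elliptic operator $\mathcal T$ with nonzero eigenvalues $\lambda_1,\lambda_2,\dots$. Following Ray and Singer~\cite{RS}, its determinant is defined by
\[
 \det\mathcal T=\exp\left(-\zeta_{\mathcal T}'(0)\right),\qquad \zeta_{\mathcal T}(s)=\sum_{k=1}^\infty\lambda_k^{-s},
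\]
where the series is continued analytically to $s=0$. For complex eigenvalues the powers are taken with a cut along a ray which avoids the spectrum and the positive real axis. If zero is an eigenvalue we set $\det\mathcal T=0$. For boundary value problems on an interval, Burghelea, Friedlander and Kappeler~\cite{BFK} expressed $\det\mathcal T$ through the determinant of a matrix whose size is the order of $\mathcal T$.

The behaviour of this quantity as the order grows was studied by Freitas and Lipovsk\'y~\cite{FL}. For $P_n=(-1)^n\partial_x^{2n}$ on $(0,T)$, with the Dirichlet conditions $u^{(j)}(0)=u^{(j)}(T)=0$, $0\leq j\leq n-1$, their first theorem states that
\begin{equation}\label{eq:FL}
 \det P_n=T^{n^2}(2n)^n\prod_{k=1}^{n-1}\left(2\sin\frac{k\pi}{2n}\right)^{-2(n-k)}\prod_{k=0}^{n-1}\frac{k!}{(n+k)!},
\end{equation}
and gives the first two terms in~\eqref{eq:A} below with an error $\bo(n)$. Their second theorem states that terms of order $m\leq n$ with uniformly bounded coefficients change $\log(\det P_n)$ by $\bo(1/n)$. They conjectured that a similar result holds up to order $2n-2$. Individual eigenvalues of polyharmonic operators of large order are studied in~\cite{BW,BF,KA}, but we know of no later improvement of either theorem.

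In this paper we complete the expansion, prove the conjecture, and determine how large a perturbation of any order may be before the asymptotics fail. We begin with the unperturbed operator, writing $\zeta$ for the Riemann zeta function and $B_j$ for the Bernoulli numbers.

\begin{thmx}\label{thm:A}
For every positive integer $n$ we have
\begin{equation}\label{eq:A}
 \log(\det P_n)=-n^2\log n+\left[\frac{7\zeta(3)}{2\pi^2}+\frac32+\log\frac T4\right]n^2+\frac1{12}\log\frac{8n}{\pi^2}-\zeta'(-1)+R_n,
\end{equation}
where
\[
 R_n=\int_0^\infty\left(\frac1{\ee^{2nt}+1}-\frac{\ee^{-2nt}}2+\frac{\ee^{-4nt}}4\right)\left(\frac1{\sinh^2t}-\frac1{t^2}+\frac13\right)\frac{\mathrm{d}t}t .
\]
Moreover, for all $n,N\geq1$ there is $\vartheta\in(0,1)$ such that
\[
 R_n=\sum_{k=1}^{N-1}\frac{c_k}{n^{2k}}+\vartheta\,\frac{c_N}{n^{2N}},\qquad
 c_k=-\frac{B_{2k+2}}{k(k+1)}\left[(1-2^{1-2k})\zeta(2k)-\frac12+\frac1{4^{k+1}}\right].
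\]
\end{thmx}

The coefficient of $n$, which the bounds in~\cite{FL} place between $-0.17$ and $0.50$, is therefore zero. Already $N=1$ gives $0<R_n<c_1/n^2$ with $c_1=\pi^2/720-7/960\approx0.00642$; for comparison, $R_1\approx0.00524$ and $R_2\approx0.00151$. The product of sines in~\eqref{eq:FL} also occurs in the Chern--Simons partition function of the three-sphere. In that setting its expansion was computed in~\cite{GV,Per}, and integral representations for it and for the product of factorials were given in~\cite{Mkr}. We derive the versions we need directly. The error bounds in Theorem~\ref{thm:A} come from the fact that the two integrals combine into one with a positive kernel.

To describe perturbations we introduce the numbers
\begin{equation}\label{eq:omega}
 \omega_{n,k}=\frac{(T/2)^k}{k!}\left(\frac k{2n}\right)^{k/2}\left(1-\frac k{2n}\right)^{n-k/2},\qquad 0\leq k\leq2n,
\end{equation}
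with $0^0=1$. We write $X\lesssim Y$ if $X\leq CY$ for an absolute constant $C$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. All operators carry Dirichlet conditions, and their coefficients belong to $C^\infty([0,T])$ and may depend on $n$. Our second result settles the conjecture.

\begin{thmx}\label{thm:B}
Fix $M,T>0$. For $0\leq m\leq2n-2$, let $\Delta_{n,m}$ be the supremum of $|\log(\det H_n/\det P_n)|$ over all operators
\[
 H_n=(-1)^n\partial_x^{2n}+\sum_{j=0}^mq_j(x)\partial_x^j
\]
whose complex coefficients satisfy $\|q_j\|_\infty\leq M$. Then
\[
 \Delta_{n,m}\leq\Delta_{n,2n-2}=\frac{MT^2}{8n}+\bo(n^{-3/2})
\]
as $n\to\infty$. Furthermore, once $n$ exceeds a number depending only on $M$ and $T$,
\[
 \Delta_{n,m}\asymp M\omega_{n,2n-m}\qquad\text{for all }0\leq m\leq2n-2 .
\]
\end{thmx}

The rate $1/n$ is thus attained only for $m=2n-2$. In the range $m\leq n$ treated in~\cite{FL} it improves to $\omega_{n,n}=(T/4)^n/n!$, and for a potential to $(T/2)^{2n}/(2n)!$.

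Theorem~\ref{thm:B} is a special case of a result which requires neither a uniform bound nor the absence of the two highest terms. Let
\begin{equation}\label{eq:H}
 H_n=(-1)^np(x)\left[\partial_x^{2n}+\sum_{k=1}^{2n}a_k(x)\partial_x^{2n-k}\right],
\end{equation}
with $p>0$ and complex $a=(a_1,\dots,a_{2n})$, and define $D_n(a)$ by
\begin{equation}\label{eq:D}
 \frac{\det H_n}{\det P_n}=[p(0)p(T)]^{-n/4}\exp\left(\frac12\int_0^T\sgn\left(x-\frac T2\right)a_1(x)\dd x\right)D_n(a).
\end{equation}
We shall see that $D_n$ does not depend on $p$. Given nonnegative numbers $M_1,\dots,M_{2n}$, put
\[
 \BB=\{a:\|a_k\|_\infty\leq M_k\text{ for all }k\},\qquad\eps=\sum_{k=1}^{2n}M_k\,\omega_{n,k}.
\]

\begin{thmx}\label{thm:C}
There are absolute positive constants $\eps_0$, $\eps_1$ and $n_0$ such that the following holds for $n\geq n_0$.
\begin{itemize}
\item[(i)] If $\eps\leq\eps_0$, then $|D_n-1|\leq1/2$ on $\BB$ and $\sup_{\BB}|\log D_n|\asymp\eps$.
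\item[(ii)] If $\eps\geq\eps_1$, then $\det H_n=0$ for some $a\in\BB$.
\end{itemize}
In particular, for bounds $M_k$ depending on $n$, we have $\sup_\BB|D_n-1|\to0$ as $n\to\infty$ if and only if $\eps\to0$.
\end{thmx}

For fixed $k$, the coefficient $a_k$ may therefore be as large as ${\rm o}(n^{k/2})$, and this cannot be improved. The theorem may be compared with the condition $\sum_kM_kT^k/k!<1$ of de la Vall\'ee Poussin~\cite{VP}, which excludes a zero eigenvalue. For the Dirichlet problem, the weights~\eqref{eq:omega} are the optimal ones in such a condition, up to an absolute factor. We have not tried to optimise $\eps_0$ and $\eps_1$, although Corollary~\ref{cor:threshold} locates the threshold asymptotically exactly for perturbations of order $m$ with $2n-m\to\infty$.

Our last result extends the expansion in Theorem~\ref{thm:A} to the operators~\eqref{eq:H}.

\begin{thmx}\label{thm:D}
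Fix $M,T>0$ and $N\geq1$. Assume that $\|a_k\|_\infty\leq M$ for all $k$, and that $\|a_k\|_{C^{2N}}\leq M$ for $k<2N$. Then, modulo $2\pi\ii$,
\begin{multline*}
 \log(\det H_n)=\log(\det P_n)-\frac n4\log[p(0)p(T)]+\frac12\int_0^T\sgn\left(x-\frac T2\right)a_1(x)\dd x\\
 +\sum_{j=1}^{N-1}\frac{d_j}{n^j}+\bo(n^{-N})
\end{multline*}
as $n\to\infty$, with a constant depending only on $M$, $T$ and $N$. Each $d_j$ is a universal polynomial in the numbers $T^{k+i}a_k^{(i)}(T/2)$ with $k+i\leq2j$, and
\[
 d_1=\frac{T^2}{16}\left(a_1^2-a_1'-2a_2\right)(T/2).
\]
\end{thmx}

This explains why the orders $2n$ and $2n-1$ have to be excluded from the conjecture: in general they contribute terms of size $n$ and $1$, respectively. All further terms depend on the coefficients only at the midpoint of the interval.

To prove Theorems~\ref{thm:B}--\ref{thm:D} we write $D_n$ as a Fredholm determinant. We then find one weighted space in which the derivatives of all orders of the Green operator can be estimated without loss. The closest precedent is the observation of B\"ottcher and Widom~\cite{BW} that the Green operator itself is nearly of rank one when $n$ is large. Our estimates use derivatives and antiderivatives of Legendre polynomials, which have been applied to related problems in~\cite{GS,Kal,KA}.

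\section{Asymptotics of the determinant of $P_n$}

Let $G$ be the Barnes function, so that $G(n+1)=\prod_{k=0}^{n-1}k!$. By~\eqref{eq:FL},
\begin{equation}\label{eq:split}
 \log(\det P_n)=n^2\log T+E_n+2\log G(n+1)-\log G(2n+1),
\end{equation}
where
\[
 E_n=n\log(2n)-2\sum_{k=1}^{n-1}(n-k)\log\left(2\sin\frac{k\pi}{2n}\right).
\]
We shall express both $E_n$ and $\log G$ in terms of $\psi(t)=\sinh^{-2}t-t^{-2}+1/3$.

\begin{lemma}\label{lem:E1}
We have
\[
 E_n=\frac12\int_0^\infty\left(\frac n{t^2}-\frac{\tanh(nt)}{t\sinh^2t}\right)\mathrm{d}t .
\]
\end{lemma}
\begin{proof}
The Fourier series $-\log(2\sin(\theta/2))=\sum_{m\geq1}\cos(m\theta)/m$ gives
\[
 E_n=n\log(2n)+\lim_{L\to\infty}\sum_{m=1}^{2nL}\frac{\Phi_m-n}m,\qquad\Phi_m=\Bigg|\sum_{j=0}^{n-1}\ee^{\pi\ii jm/n}\Bigg|^2 .
\]
Here $\Phi_m$ equals $\sin^{-2}(\pi m/(2n))$ for odd $m$, equals $n^2$ when $2n$ divides $m$, and vanishes otherwise. Since $\sum_{m\leq2nL}1/m-\sum_{l\leq L}1/l\to\log(2n)$, it follows that $E_n$ is the limit of
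\[
 E_{n,L}=\sum_{\substack{m<2nL\\ m\ \rm odd}}\frac1{m\sin^2(\pi m/(2n))}-\frac n2\sum_{l=1}^L\frac1l .
\]
The even function
\[
 f(z)=\frac{\tan(nz)}{z\sin^2z}-\frac n{z^2}
\]
is regular on the imaginary axis. In the strip $0<\re z<\pi L+\pi/(4n)$ it has simple poles at the points $\pi m/(2n)$ with $m$ odd and at the points $\pi l$, and the sum of the residues is $-2E_{n,L}/\pi$. It tends to zero at both ends of the strip, and its integral along the right edge is $\bo(1/L)$ for fixed $n$. The residue theorem now gives $E_n=\frac14\int_{-\infty}^\infty f(\ii t)\dd t$, as claimed.
\end{proof}

\begin{lemma}\label{lem:E2}
We have
\[
 E_n=\frac{7\zeta(3)}{2\pi^2}n^2+\frac16\log\frac{2n}\pi-2\zeta'(-1)+\int_0^\infty\frac{\psi(t)}{\ee^{2nt}+1}\,\frac{\mathrm{d}t}t .
\]
\end{lemma}
\begin{proof}
The integrand in Lemma~\ref{lem:E1} equals
\[
 \frac{nt-\tanh(nt)}{t^3}+\frac{\frac13\tanh(nt)-\psi(t)}t+\frac{2\psi(t)}{t(\ee^{2nt}+1)} .
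\]
We have $(\tanh t)/t=\sum_b2/(t^2+b^2)$, where $b$ runs over the positive odd multiples of $\pi/2$. Hence the integral of the first term is
\[
 n^2\sum_b\int_0^\infty\frac{2\dd t}{b^2(t^2+b^2)}=n^2\sum_b\frac\pi{b^3}=\frac{7\zeta(3)}{\pi^2}n^2 .
\]
For $s>2$, termwise integration gives $\int_0^\infty t^{s-1}\sinh^{-2}t\dd t=2^{2-s}\Gamma(s)\zeta(s-1)$. Subtracting $t^{-2}$ from $\sinh^{-2}t$ continues this identity to $0<s<2$. With $\eta(s)=(1-2^{1-s})\zeta(s)$ we thus obtain, for $0<s<2$,
\begin{align*}
 \int_0^\infty\left[\frac{\tanh(nt)}3-\psi(t)\right]t^{s-1}\dd t
 &=\int_0^\infty\left[\frac1{t^2}-\frac1{\sinh^2t}-\frac{2/3}{\ee^{2nt}+1}\right]t^{s-1}\dd t\\
 &=-2^{-s}\Gamma(s)\left[4\zeta(s-1)+\frac23n^{-s}\eta(s)\right].
\end{align*}
The left-hand side is continuous at $s=0$. Since $\zeta(-1)=-1/12$, $\eta(0)=1/2$ and $\eta'(0)=\frac12\log(\pi/2)$, its value there is $\frac13\log(2n/\pi)-4\zeta'(-1)$. This is the integral of the second term.
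\end{proof}

\begin{lemma}\label{lem:barnes}
For $z>0$ we have
\[
 \log G(z+1)=\frac{z^2}2\log z-\frac34z^2+\frac z2\log(2\pi)-\frac{\log z}{12}+\zeta'(-1)-\frac14\int_0^\infty\ee^{-2zt}\psi(t)\frac{\mathrm{d}t}t .
\]
\end{lemma}
\begin{proof}
By the Weierstrass product for $G$, the third derivative of the left-hand side is
\[
 \sum_{m=1}^\infty\frac{2m}{(z+m)^3}=2\int_0^\infty\frac{t^2\ee^{-2zt}}{\sinh^2t}\dd t=\frac1z-\frac1{6z^3}+2\int_0^\infty t^2\ee^{-2zt}\psi(t)\dd t,
\]
which is also that of the right-hand side. The two sides thus differ by a polynomial. Barnes' asymptotic formula~\cite[\S5.17]{NIST} says that the identity holds as $z\to\infty$ with the integral replaced by ${\rm o}(1)$, so this polynomial is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Inserting Lemmata~\ref{lem:E2} and~\ref{lem:barnes} in~\eqref{eq:split} gives~\eqref{eq:A}. By the partial fraction expansion of $\sinh^{-2}t$,
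\[
 \psi(t)=\sum_{m=1}^\infty\frac2{\pi^2m^2}\left[1-\frac{1-v_m}{(1+v_m)^2}\right],\qquad v_m=\frac{t^2}{\pi^2m^2}.
\]
For $v>0$ we have
\[
 1-\frac{1-v}{(1+v)^2}=\sum_{k=1}^{N-1}(-1)^{k-1}(2k+1)v^k+(-1)^{N-1}v^N\,\frac{2N+1+(2N-1)v}{(1+v)^2},
\]
and the last fraction lies strictly between $0$ and $2N+1$. Summing over $m$, we find
\[
 \psi(t)=\sum_{k=1}^{N-1}\psi_kt^{2k}+\vartheta(t)\psi_Nt^{2N},\qquad\psi_k=-\frac{(2k+1)4^{k+1}B_{2k+2}}{(2k+2)!},
\]
with $0<\vartheta(t)<1$ for all $t>0$. If $y=\ee^{-2nt}$, the first factor in the integrand of $R_n$ is $y(2-y+y^2)/(4+4y)$, which is positive. Its integral against $t^{2k-1}$ is
\[
 \frac{(2k-1)!}{(2n)^{2k}}\left[\eta(2k)-\frac12+\frac1{4^{k+1}}\right],
\]
and the product of this with $\psi_k$ is $c_k/n^{2k}$. The second assertion follows.
\end{proof}

\section{A Fredholm expression for the determinant of $H_n$}

Let $Uu\in\mathbb C^{2n}$ be the vector of the values of $u,\dots,u^{(n-1)}$ at the two endpoints. We use the following scalar Dirichlet case of the main result of~\cite{BFK}; the general statement is reproduced in~\cite[Section~2]{FL}.

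\begin{theorem}[Burghelea, Friedlander, Kappeler]\label{thm:BFK}
Let $H_n$ be given by~\eqref{eq:H}, and let $z_0,\dots,z_{2n-1}$ solve the differential equation $H_nz=0$ with $z_j^{(i)}(0)=\delta_{ij}$, $0\leq i<2n$. Then
\[
 \det H_n=C_n[p(0)p(T)]^{-n/4}\exp\left(\frac12\int_0^Ta_1(x)\dd x\right)\det(Uz_0,\dots,Uz_{2n-1}),
\]
where $C_n\neq0$ depends only on $n$.
\end{theorem}

Let $y_0,\dots,y_{2n-1}$ be the solutions with $y_j^{(i)}(T/2)=\delta_{ij}$. Liouville's formula for the Wronskian gives $\det(Uz_j)_j=\exp\big({-\int_0^{T/2}a_1}\big)\det(Uy_j)_j$. Applying the theorem to $H_n$ and to $P_n$, we obtain
\begin{equation}\label{eq:Dmid}
 D_n(a)=\frac{\det(Uy_j)_j}{\det\left(U[(x-T/2)^j/j!]\right)_j}.
\end{equation}
In particular, $D_n(a+za')$ is an entire function of $z$. Formula~\eqref{eq:Dmid} also shows that $D_n$ is unchanged if we move to the interval $(-1,1)$ and replace $a_k(x)$ by $(T/2)^ka_k(T(1+x)/2)$. The same is true of $\eps$. \emph{From now on we work on $(-1,1)$ and put $T=2$ in~\eqref{eq:omega}.}

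Let $Jf(x)=\int_0^xf(y)\dd y$. Since the Cauchy problem is uniquely solvable, every finite sum $I+\sum_{k\geq1}b_kJ^k$ with bounded functions $b_k$ is invertible on $L^2=L^2(-1,1)$. The next lemma is a reduction of Jost--Pais type, cf.~\cite{GM}. For the standard facts about traces and Fredholm determinants used below, see~\cite[Chapter~3]{Sim}.

\begin{lemma}\label{lem:JP}
Let $r\geq1$, and let $U:W^{r,2}(-1,1)\to\mathbb C^r$ be any bounded linear map whose restriction $U_0$ to the polynomials of degree less than $r$ is invertible. Let $\GG f$ be the solution of $u^{(r)}=f$, $Uu=0$. Put $L=\sum_{k=1}^ra_k\partial_x^{r-k}$, $A=L\GG$ and $V=LJ^r$. If $y_0,\dots,y_{r-1}$ solve $y^{(r)}+Ly=0$ with $y_j^{(i)}(0)=\delta_{ij}$, then $A-V$ has finite rank and
\[
 \frac{\det(Uy_j)_j}{\det(U[x^j/j!])_j}=\det\left[(I+V)^{-1}(I+A)\right].
\]
\end{lemma}
\begin{proof}
We have $\GG=J^r-U_0^{-1}UJ^r$, and so $A-V=-LU_0^{-1}UJ^r$. If $q$ is a polynomial of degree less than $r$, the solution of $y^{(r)}+Ly=0$ with the same Cauchy data at $0$ as $q$ is $q-J^r(I+V)^{-1}Lq$. The quotient in the statement is therefore the determinant of $I-U_0^{-1}UJ^r(I+V)^{-1}L$ on the space of these polynomials. It remains to use $\det(I-XY)=\det(I-YX)$.
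\end{proof}

We return to $r=2n$ with Dirichlet conditions, assume $n\geq2$, and write
\[
 K_k=\partial_x^{2n-k}\GG,\qquad A=\sum_{k=1}^{2n}a_kK_k,\qquad V=\sum_{k=1}^{2n}a_kJ^k,\qquad V_0=\sum_{k=1}^3a_kJ^k .
\]
The image of the constant function $1$ under $K_k$ is the polynomial
\[
 \phi_{n,k}(x)=\frac1{(2n)!}\,\partial_x^{2n-k}(x^2-1)^n ,
\]
which we define for all $n\geq1$ and $0\leq k\leq2n$. Let $w_\alpha(x)=(1-x^2)^\alpha$. For $\alpha\geq0$ let $Z_\alpha=\int_{-1}^1w_\alpha\dd x$, and let $\mu_\alpha$ be the probability measure $Z_\alpha^{-1}w_\alpha\dd x$. The beta integral gives
\begin{equation}\label{eq:moments}
 Z_\alpha\asymp(\alpha+1)^{-1/2},\qquad\int x^{2l}\dd\mu_\alpha=\prod_{i=1}^l\frac{2i-1}{2\alpha+2i+1}.
\end{equation}

\begin{lemma}\label{lem:factor}
Let $S_\alpha f=Jf-\int Jf\dd\mu_\alpha$. For $1\leq k\leq n$ and $f\in L^2$ we have $\int K_kf\dd\mu_{n-k}=0$, and $K_k=S_{n-k}\cdots S_{n-1}$.
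\end{lemma}
\begin{proof}
Let $u=\GG f$ and integrate $\int u^{(2n-k)}w_{n-k}\dd x$ by parts $2n-k$ times. In the boundary term $w_{n-k}^{(i)}u^{(2n-k-1-i)}$ the first factor vanishes for $i<n-k$ and the second for $i\geq n-k$. As $w_{n-k}$ has degree less than $2n-k$, the integral is zero. Since $(K_kf)'=K_{k-1}f$, we get $K_k=S_{n-k}K_{k-1}$, where $K_0=I$.
\end{proof}

The following identity is a differential form of Boggio's formula~\cite{Bog} in one dimension.

\begin{lemma}\label{lem:green}
The integral kernel $g(x,y)$ of $\GG$ satisfies
\[
 (x-y)\partial_xg(x,y)-(2n-1)g(x,y)=\frac{w_n(y)(x^2-1)^{n-1}}{2^{2n-1}[(n-1)!]^2}.
\]
\end{lemma}
\begin{proof}
Fix $y\in(-1,1)$. As a function of $x$, the kernel is $(x-y)_+^{2n-1}/(2n-1)!$ plus a polynomial of degree at most $2n-1$. The left-hand side is therefore a polynomial of degree at most $2n-2$. It vanishes to order at least $n-1$ at $\pm1$, and so equals $c(y)(x^2-1)^{n-1}$. Differentiating $n-1$ times at $x=1$ gives
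\[
 2^{n-1}(n-1)!\,c(y)=(1-y)\partial_x^ng(1,y).
\]
Now test $\partial_x^{2n}g=\delta_y$ against $(1+x)^n(1-x)^{n-1}$ and integrate by parts $2n$ times. Only one boundary term remains, and we obtain $(1+y)^n(1-y)^{n-1}=2^n(n-1)!\,\partial_x^ng(1,y)$. This determines $c(y)$.
\end{proof}

\begin{theorem}\label{thm:fredholm}
The operator $F=A-V_0$ is of trace class on $L^2$, and
\[
 D_n(a)=\det\left[I+(I+V_0)^{-1}F\right],\qquad\tr F=\Lambda(a):=\sum_{k=1}^{2n}\int_{-1}^1a_k\,\kappa_{n,k}\dd x,
\]
where $\kappa_{n,1}(x)=-\sgn(x)\,\mu_{n-1}\big((|x|,1)\big)$ and
\begin{equation}\label{eq:kappa}
 \kappa_{n,k}=-\frac{2^{1-2n}}{k-1}\binom{2n-2}{n-1}\,w_n\,\phi_{n-1,k-2},\qquad2\leq k\leq2n .
\end{equation}
\end{theorem}
\begin{proof}
As $J$ is Hilbert--Schmidt, $V-V_0$ is of trace class, and hence so is $F$. The operators $I+z(V-V_0)$ and $I+V_0+z(V-V_0)$ are invertible for all $z\in\mathbb C$. Thus neither $V-V_0$ nor $(I+V_0)^{-1}(V-V_0)$ has a nonzero eigenvalue, and Lidskii's theorem gives
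\[
 \tr(V-V_0)=0,\qquad\det\left[(I+V_0)^{-1}(I+V)\right]=1 .
\]
With~\eqref{eq:Dmid} and Lemma~\ref{lem:JP}, this proves the formula for $D_n$ and shows that $\tr F=\sum_k\tr[a_k(K_k-J^k)]$.

The kernel of $K_k-J^k$ is a finite sum of products of a polynomial in $x$ and a piecewise polynomial in $y$. Each trace is therefore $\int a_k\kappa_{n,k}\dd x$, where $\kappa_{n,k}$ is the diagonal of this kernel. For $k=1$ we have $(K_1-J)f=-\int Jf\dd\mu_{n-1}$, and Fubini's theorem gives the stated expression. For $k\geq2$ the kernel of $J^k$ is continuous in $x$ and vanishes at $x=y$, so that $\kappa_{n,k}(y)=(\partial_x^{2n-k}g)(y,y)$. If we differentiate the identity in Lemma~\ref{lem:green} $2n-k$ times and let $x\to y$, its left-hand side becomes $-(k-1)\kappa_{n,k}(y)$. This yields~\eqref{eq:kappa}.
\end{proof}

\section{Upper and lower bounds on $\phi_{n,k}$}

Our estimates will be carried out in the Hilbert space
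\[
 \HH=L^2\left((-1,1),\rho^{-1}\mathrm{d}\mu_n\right),\qquad\rho(x)=1+nx^2 .
\]
The weight $\rho^{-1}$ is what makes the upper bound below match the lower one uniformly in $k$.

\begin{theorem}\label{thm:phi}
For $n\geq1$ and $0\leq k\leq2n$ we have
\[
 \|\phi_{n,k}\|_\HH\lesssim\omega_{n,k}\lesssim\sqrt n\int_0^{1/(2\sqrt n)}|\phi_{n,k}|\dd x .
\]
\end{theorem}

We first collect some elementary relations. Define
\[
 \sigma_{n,k}^2=\frac{(2n-k)!}{k!\,(2n)!},\qquad\nu_{n,k}=1+\frac{k(2n-k)}n\asymp\frac{(k+1)(2n-k+1)}n,
\]
and note that $1\leq\nu_{n,k}\leq\min\{n+1,2k+1\}$. Stirling's formula, in the form $j!\asymp\sqrt{j+1}\,(j/\ee)^j$, gives
\begin{equation}\label{eq:stirling}
 \sigma_{n,k}=\frac1{k!}\binom{2n}k^{-1/2}\asymp\nu_{n,k}^{1/4}\,\omega_{n,k}.
\end{equation}
We also have
\[
 \sigma_{n,k-1}^2=k(2n-k+1)\sigma_{n,k}^2,\qquad\sigma_{n-1,k-2}^2=2n(2n-1)k(k-1)\sigma_{n,k}^2 .
\]
In each of these identities the two corresponding values of $\nu$ are comparable, and hence
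\begin{equation}\label{eq:ratios}
 \omega_{n,k}\lesssim n^{-1/2}\omega_{n,k-1}\quad(k\geq1),\qquad\omega_{n-1,k-2}\asymp kn\,\omega_{n,k}\quad(k,n\geq2).
\end{equation}
For fixed $k$, it is clear from~\eqref{eq:omega} that $n^{k/2}\omega_{n,k}$ has a finite positive limit.

We also recall two facts about associated Legendre functions~\cite[Chapter~14]{NIST}. For integers $|\alpha|\leq l$, the function $Y_l^\alpha=w_{\alpha/2}\,\partial_x^{l+\alpha}(x^2-1)^l$ satisfies
\begin{gather}
 \left((1-x^2)(Y_l^\alpha)'\right)'+\left(l(l+1)-\frac{\alpha^2}{1-x^2}\right)Y_l^\alpha=0,\label{eq:legendre}\\
 \int_{-1}^1(Y_l^\alpha)^2\dd x=\frac{2\,(2^ll!)^2}{2l+1}\,\frac{(l+\alpha)!}{(l-\alpha)!}.\label{eq:norm}
\end{gather}

In the rest of this section $\nu=\nu_{n,k}$ and $Y=w_{(n-k)/2}\,\phi_{n,k}=Y_n^{n-k}/(2n)!$. We set $x=\tanh s$ and use dots for derivatives in $s$. Then~\eqref{eq:legendre} becomes
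\[
 \ddot Y+QY=0,\qquad Q=n\nu-n(n+1)x^2 .
\]

\begin{lemma}\label{lem:sonin}
Let $x_0=\frac12\sqrt{\nu/n}$. For $|x|\leq x_0$ we have $n\nu/2\leq Q\leq n\nu$ and
\[
 Y^2+\dot Y^2/Q\asymp\omega_{n,k}^2 .
\]
\end{lemma}
\begin{proof}
Note that $x_0<1$ and $n(n+1)x_0^2\leq n\nu/2$, which gives the bounds on $Q$. By parity we may take $x\geq0$, and we use Sonin's argument~\cite[\S7.31]{Sze}. The function $\mathcal E=Y^2+\dot Y^2/Q$ has derivative $-\dot Q\dot Y^2/Q^2\geq0$, while $Q\mathcal E$ has derivative $\dot QY^2\leq0$. Hence $\mathcal E(0)\leq\mathcal E\leq2\mathcal E(0)$, and it is enough to consider $x=0$.

If $k$ is even, then $\dot Y(0)=0$ and $|\phi_{n,k}(0)|=\binom n{k/2}(2n-k)!/(2n)!$. Since $\binom{2j}j\asymp4^j/\sqrt{2j+1}$,
\[
 \mathcal E(0)=\phi_{n,k}(0)^2=\sigma_{n,k}^2\binom k{k/2}\binom{2n-k}{n-k/2}\binom{2n}n^{-1}\asymp\sigma_{n,k}^2\,\nu^{-1/2}.
\]
If $k$ is odd, then $Y(0)=0$ and $\dot Y(0)=\phi_{n,k-1}(0)$. By the even case,
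\[
 \mathcal E(0)\asymp\frac{\sigma_{n,k-1}^2\,\nu^{-1/2}}{n\nu}=\frac{k(2n-k+1)}{n\nu}\,\sigma_{n,k}^2\,\nu^{-1/2}\asymp\sigma_{n,k}^2\,\nu^{-1/2}.
\]
In both cases the claim follows from~\eqref{eq:stirling}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phi}]
Comparing~\eqref{eq:norm} for $\alpha=n-k$ and $\alpha=n$, with $l=n$, gives $\int Y^2\dd x=Z_n\sigma_{n,k}^2$. We have $w_n\phi_{n,k}^2\leq Y^2$ everywhere and $\rho\geq\nu/4$ for $|x|\geq x_0$. Using Lemma~\ref{lem:sonin} for $|x|\leq x_0$, we obtain
\[
 \|\phi_{n,k}\|_\HH^2\leq\frac1{Z_n}\int_{-1}^1\frac{Y^2}\rho\dd x\lesssim\frac{\omega_{n,k}^2}{Z_n}\int_{-\infty}^\infty\frac{\mathrm{d}x}{1+nx^2}+\frac{\sigma_{n,k}^2}\nu\lesssim\omega_{n,k}^2 .
\]

For the second inequality, observe that $1/(2\sqrt n)\leq x_0$. On $0\leq x\leq1/(2\sqrt n)$ we have $|Y|\asymp|\phi_{n,k}|$ and $\mathrm{d}s/\mathrm{d}x\asymp1$. The corresponding range of $s$ contains $\lfloor\sqrt\nu\rfloor$ non-overlapping intervals $\mathcal I$ of length $\delta=1/(2\sqrt{n\nu})$, and on each of them
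\[
 \omega_{n,k}\lesssim\max_{\mathcal I}\left(|Y|+\delta|\dot Y|\right)\lesssim\frac1\delta\int_{\mathcal I}|Y|\dd s+\delta\int_{\mathcal I}|\ddot Y|\dd s\lesssim\frac1\delta\int_{\mathcal I}|Y|\dd s .
\]
The first step is Lemma~\ref{lem:sonin}. The second is the rescaled form of the inequality $\|f\|_{C^1}\lesssim\|f\|_{L^1}+\|f''\|_{L^1}$ on the unit interval. The third holds because $|\ddot Y|=Q|Y|\leq|Y|/(4\delta^2)$. We conclude by summing over the intervals, as $\delta\lfloor\sqrt\nu\rfloor\asymp n^{-1/2}$.
\end{proof}

\begin{corollary}\label{cor:kappa}
For $n\geq2$ and $1\leq k\leq2n$ we have $\|\kappa_{n,k}\|_{L^1}\gtrsim\omega_{n,k}$. Moreover, $\|\kappa_{n,2}\|_{L^1}=2n/(4n^2-1)$.
\end{corollary}
\begin{proof}
For $k=1$ the norm is $\int|x|\dd\mu_{n-1}=1/(nZ_{n-1})\asymp n^{-1/2}\asymp\omega_{n,1}$. Let $k\geq2$. The constant in~\eqref{eq:kappa} has modulus comparable to $1/(k\sqrt n)$, and $w_n\gtrsim1$ on $[0,1/(2\sqrt{n-1})]$. Theorem~\ref{thm:phi} and~\eqref{eq:ratios} then give $\|\kappa_{n,k}\|_{L^1}\gtrsim\omega_{n-1,k-2}/(kn)\asymp\omega_{n,k}$. The value for $k=2$ follows from $\phi_{n-1,0}=1$ and $Z_n=2^{2n+1}(n!)^2/(2n+1)!$.
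\end{proof}

\section{Upper bounds on $K_k$}

The space $L^2$ is continuously and densely embedded in $\HH$. We denote by $\|\cdot\|$ and $\trn{\cdot}$ the operator and trace norms on $\HH$, and put $\ell_0(f)=\int f\dd\mu_n$.

\begin{theorem}\label{thm:K}
Let $n\geq6$. The operators $J$ and $K_k$ extend boundedly to $\HH$, and $\|J\|\lesssim n^{-1/2}$. For $1\leq k\leq3$ we have
\begin{equation}\label{eq:smallk}
 \trn{K_k-J^k}\lesssim\omega_{n,k},
\end{equation}
while for $4\leq k\leq2n$
\begin{equation}\label{eq:largek}
 K_k=\phi_{n,k}\,\ell_0+\widetilde K_k,\qquad\trn{\phi_{n,k}\,\ell_0}\lesssim\omega_{n,k},\qquad\trn{\widetilde K_k}\lesssim k^{-1/4}\omega_{n,k}.
\end{equation}
\end{theorem}

The proof rests on the action of $K_k$ on the orthonormal polynomials $e_0=1,e_1,e_2,\dots$ of the measure $\mu_n$. Let $\ell_j(f)=\int fe_j\dd\mu_n$.

\begin{lemma}\label{lem:basis}
For $j\geq0$ and $1\leq k\leq2n$ we have
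\[
 \|K_ke_j\|_\HH\leq\sigma_{n,k}\binom{j+k}k^{-1/2},\qquad\|\ell_j\|_{\HH^*}\leq\sqrt{j+2}.
\]
\end{lemma}
\begin{proof}
The polynomial $u=\partial_x^j(x^2-1)^{n+j}$ satisfies the Dirichlet conditions. Its derivative $u^{(2n)}$ is a multiple of the $n$-th derivative of the Legendre polynomial of degree $n+j$, and hence of $e_j$. Since $K_ku^{(2n)}=u^{(2n-k)}$ and $w_n/\rho\leq w_{n-k}$, formula~\eqref{eq:norm} gives
\[
 \|K_ke_j\|_\HH^2\leq\frac{\int(Y_{n+j}^{n-k})^2\dd x}{\int(Y_{n+j}^n)^2\dd x}=\frac{j!}{(j+k)!}\,\frac{(2n+j-k)!}{(2n+j)!}\leq\frac{j!}{(j+k)!}\,\frac{(2n-k)!}{(2n)!}.
\]
This is the first inequality. For the second, the recurrence relation for Gegenbauer polynomials reads $xe_j=b_{j+1}e_{j+1}+b_je_{j-1}$, with
\[
 b_j^2=\frac{j(j+2n)}{(2j+2n+1)(2j+2n-1)}\leq\frac j{2n}.
\]
Therefore $\|\ell_j\|_{\HH^*}^2=\int\rho\,e_j^2\dd\mu_n=1+n(b_j^2+b_{j+1}^2)\leq j+2$.
\end{proof}

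\begin{proof}[Proof of Theorem~\ref{thm:K}]
Let $k\geq4$. For $j\geq1$ the quotient $\binom{j+k}k/(k+1)$ is nondecreasing in $k$. By Lemma~\ref{lem:basis},
\[
 \sum_{j=1}^\infty\|K_ke_j\|_\HH\|\ell_j\|_{\HH^*}\leq\sigma_{n,k}\sqrt{\frac5{k+1}}\,\sum_{j=1}^\infty\sqrt{j+2}\,\binom{j+4}4^{-1/2}\lesssim\frac{\sigma_{n,k}}{\sqrt k}\lesssim\frac{\omega_{n,k}}{k^{1/4}},
\]
where the last step uses~\eqref{eq:stirling} and $\nu_{n,k}\leq2k+1$. Thus the series $\sum_{j\geq0}(K_ke_j)\,\ell_j$ converges in trace norm. Its sum agrees with $K_k$ on polynomials, and so on $L^2$. The term $j=0$ is $\phi_{n,k}\,\ell_0$, which is estimated by Theorem~\ref{thm:phi}. This proves~\eqref{eq:largek}.

Next, if $y$ lies between $0$ and $x$, then
\[
 \frac{w_n(x)/\rho(x)}{w_n(y)/\rho(y)}\leq\left(1-(x^2-y^2)\right)^n\leq\ee^{-n(x-y)^2}.
\]
Young's convolution inequality, applied on each half of the interval, gives
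\[
 \|J\|\leq\int_0^\infty\ee^{-nt^2/2}\dd t\lesssim n^{-1/2}.
\]
For $n-3\leq\alpha\leq n-1$, the squared norm on $\HH$ of the functional $f\mapsto\int f\dd\mu_\alpha$ is $Z_nZ_\alpha^{-2}\int\rho\,w_{2\alpha-n}\dd x$. By~\eqref{eq:moments}, this is bounded by an absolute constant for $n\geq6$. As $\|1\|_\HH\leq1$, the rank one operator $S_\alpha-J$ satisfies $\trn{S_\alpha-J}\lesssim n^{-1/2}$. Expanding the product in Lemma~\ref{lem:factor} now gives $\trn{K_k-J^k}\lesssim n^{-k/2}\asymp\omega_{n,k}$ for $k\leq3$.
\end{proof}

The determinant in Theorem~\ref{thm:fredholm} was taken on $L^2$. The next lemma allows us to compute it on $\HH$.

\begin{lemma}\label{lem:space}
If a trace class operator $X$ on $L^2$ extends to a trace class operator on $\HH$, then $\tr X$ and $\det(I+X)$ are the same on both spaces.
\end{lemma}
\begin{proof}
Let $\lambda\neq0$. On a small circle around $\lambda$ the resolvent on $\HH$ extends that on $L^2$, so the same holds for the Riesz projections at $\lambda$. These have finite rank and $L^2$ is dense in $\HH$, so their ranges coincide. The nonzero eigenvalues and their algebraic multiplicities thus agree, and Lidskii's theorem applies.
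\end{proof}

\section{Polyharmonic operators with lower order terms of any order}

We can now compare $D_n$ with the linear functional $\Lambda$ from Theorem~\ref{thm:fredholm}. Approximating $M_k\sgn\kappa_{n,k}$ by smooth real functions shows that
\[
 \tau:=\sup_\BB|\Lambda|=\sum_{k=1}^{2n}M_k\|\kappa_{n,k}\|_{L^1}.
\]

\begin{theorem}\label{thm:linear}
Let $n\geq6$. Then $\tau\asymp\eps$, and there are absolute positive constants $\eps_0$ and $C$ such that the following holds for all $a\in\BB$.
\begin{itemize}
\item[(i)] If $\eps\leq\eps_0$, then $|D_n(a)-1|\leq1/2$ and $|\log D_n(a)-\Lambda(a)|\leq C\eps^2$.
\item[(ii)] If $r\geq4$ and $M_k=0$ for $k<r$, then $|D_n(a)-1-\Lambda(a)|\leq Cr^{-1/4}\eps\,\ee^{C\eps}$.
\end{itemize}
\end{theorem}
\begin{proof}
Multiplication by $a_k$ has norm at most $M_k$ on $\HH$. By Theorem~\ref{thm:K},
\[
 \|V_0\|\lesssim\eps,\qquad\trn F\leq\sum_{k\leq3}M_k\trn{K_k-J^k}+\sum_{k\geq4}M_k\trn{K_k}\lesssim\eps .
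\]
By Lemma~\ref{lem:space} the trace of $F$ on $\HH$ is $\Lambda(a)$, so that $\tau\lesssim\eps$. The reverse inequality follows from Corollary~\ref{cor:kappa}.

If $\eps$ is small enough, then $\|V_0\|\leq1/2$, and the inverse of $I+V_0$ on $\HH$ extends its inverse on $L^2$. The operator $X=(I+V_0)^{-1}F$ then satisfies $\trn X\lesssim\eps$ and $\trn{X-F}\lesssim\eps^2$. By Theorem~\ref{thm:fredholm} and Lemma~\ref{lem:space} we have $D_n(a)=\det(I+X)$ on $\HH$. Part (i) follows, since $|\log\det(I+X)-\tr X|\leq\trn X^2$ whenever $\trn X\leq1/2$.

In case (ii) we have $V_0=0$, so $D_n(a)=\det(I+A)$ on $\HH$ for any value of $\eps$. By~\eqref{eq:largek}, the operator $A_0=\left(\sum_ka_k\phi_{n,k}\right)\ell_0$ satisfies $\trn{A_0}\lesssim\eps$ and $\trn{A-A_0}\lesssim r^{-1/4}\eps$. As its rank is at most one,
\[
 \det(I+A_0)=1+\tr A_0=1+\Lambda(a)-\tr(A-A_0).
\]
We conclude with the standard inequality
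\[
 |\det(I+A)-\det(I+A_0)|\leq\trn{A-A_0}\exp\left(1+\trn A+\trn{A_0}\right).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:threshold}
There are absolute constants $r_0$ and $C_0$ with the following property. Let $n\geq6$ and $r\geq r_0$, and assume that $M_k=0$ for $k<r$. Then $D_n$ has no zero in $\BB$ if $\tau<1-C_0r^{-1/4}$, and has a zero in $\BB$ if $\tau>1+C_0r^{-1/4}$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:linear} there is $C_0$ such that $|D_n-1-\Lambda|\leq\delta:=C_0r^{-1/4}$ on $\BB$ whenever $\tau\leq2$. This gives the first claim. Choose $r_0\geq4$ so that $\delta<1$ for $r\geq r_0$. If $\tau>1+\delta$, we may decrease the $M_k$ so that $1+\delta<\tau\leq2$, and then pick $a\in\BB$ with $|\Lambda(a)|>1+\delta$. For $|z|=1$ we have
\[
 |D_n(za)-1-z\Lambda(a)|\leq\delta<|1+z\Lambda(a)| .
\]
By Rouch\'e's theorem, $D_n(za)=0$ for some $|z|<1$.
\end{proof}

The finitely many values of $k$ not covered by the corollary are handled by an explicit construction.

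\begin{lemma}\label{lem:zero}
For each $k\geq1$ there is a constant $\gamma_k$ such that, for all large $n$, the Dirichlet problem for $u^{(2n)}+a_ku^{(2n-k)}=0$ has a nontrivial solution for some smooth $a_k$ with $\|a_k\|_\infty\,\omega_{n,k}\leq\gamma_k$.
\end{lemma}
\begin{proof}
Let $f(x)=1+\ii\sqrt n\,x$, $u=\GG f$ and $v_n(\xi)=n^{k/2}u^{(2n-k)}(\xi/\sqrt n)$. By Lemma~\ref{lem:factor}, the polynomial $v_n$ is obtained from $1+\ii\xi$ by taking $k$ successive antiderivatives. Each has mean zero with respect to one of the measures $\mu_{n-1},\dots,\mu_{n-k}$, written in the variable $\xi=\sqrt n\,x$. By~\eqref{eq:moments}, the moments of these measures converge to those of $\pi^{-1/2}\ee^{-\xi^2}\mathrm{d}\xi$. Hence $v_n$, which has degree $k+1$, converges coefficientwise to $h_k+\ii h_{k+1}$, where $h_j$ is the Hermite polynomial of degree $j$ with leading coefficient $1/j!$.

Consecutive Hermite polynomials have no common zeros. There is thus $c>0$, depending only on $k$, such that $|v_n(\xi)|\geq c(1+|\xi|)^{k+1}$ for all real $\xi$ and all large $n$. The function $a_k=-f/u^{(2n-k)}$ is then smooth and bounded by $n^{k/2}/c$, and $u$ is the required solution. As $n^{k/2}\omega_{n,k}$ is bounded, the lemma follows.
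\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Theorem~\ref{thm:linear}(i),
\begin{equation}\label{eq:sup}
 \sup_\BB|\log D_n|=\tau+\bo(\eps^2),\qquad\eps\leq\eps_0,
\end{equation}
with an absolute constant. Since $\tau\asymp\eps$, part (i) follows after decreasing $\eps_0$ if necessary.

Now let $\eps\geq\eps_1$. If $\sum_{k\geq r_0}M_k\omega_{n,k}\geq\eps_1/2$, we replace $M_k$ by zero for $k<r_0$, and Corollary~\ref{cor:threshold} gives a zero of $D_n$ provided $\eps_1$ is large enough. Otherwise $M_k\omega_{n,k}\geq\eps_1/(2r_0)$ for some $k<r_0$. In this case Lemma~\ref{lem:zero} gives a zero, provided $\eps_1\geq2r_0\max_{k<r_0}\gamma_k$ and $n_0$ is large enough. This proves (ii).

The last assertion follows from (i). Indeed, when $\eps>\eps_0$ we may decrease the $M_k$ until $\eps=\eps_0$, so that $\sup_\BB|D_n-1|\gtrsim\min\{\eps,\eps_0\}$ in all cases.
\end{proof}

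\begin{proof}[Proof of Theorem~\ref{thm:B}]
Here $p=1$, $a_1=0$ and $a_k=(-1)^nq_{2n-k}$, so that $\det H_n/\det P_n=D_n(a)$. Let $r=2n-m\geq2$. After passing to $(-1,1)$, the bounds are $M_k=M(T/2)^k$ for $k\geq r$ and $M_k=0$ for $k<r$. By~\eqref{eq:ratios}, the ratio of consecutive nonzero terms in $\eps$ is $\bo(n^{-1/2})$. Hence, uniformly in $m$,
\[
 \eps=M(T/2)^r\omega_{n,r}\left(1+\bo(n^{-1/2})\right)=\bo(1/n).
\]
The two-sided estimate now follows from Theorem~\ref{thm:C}(i), once we recall that $(T/2)^r\omega_{n,r}$ is the weight~\eqref{eq:omega} for the original interval. For $r=2$, the terms with $k\geq3$ contribute $\bo(n^{-3/2})$ to $\eps$, and so also to $\tau$. By~\eqref{eq:sup} and Corollary~\ref{cor:kappa},
\[
 \Delta_{n,2n-2}=\frac{MT^2}4\,\frac{2n}{4n^2-1}+\bo(n^{-3/2})=\frac{MT^2}{8n}+\bo(n^{-3/2}).
\]
Finally, $\Delta_{n,m}$ is nondecreasing in $m$ by its definition.
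\end{proof}

\section{Asymptotics of the determinant of $H_n$}

When only the first $r$ of the coefficients $a_k$ are present, $D_n$ reduces to a determinant of size $r$.

\begin{lemma}\label{lem:finite}
Let $1\leq r\leq n$ and assume that $a_k=0$ for $k>r$. Let $v_0,\dots,v_{r-1}$ be the solutions of
\begin{equation}\label{eq:reduced}
 v^{(r)}+a_1v^{(r-1)}+\dots+a_rv=0
\end{equation}
with $v_j^{(i)}(0)=\delta_{ij}$, $0\leq i<r$. Then
\[
 D_n(a)=\det\left(\int v_j^{(i)}\dd\mu_{n-r+i}\right)_{0\leq i,j\leq r-1}.
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:JP} with $Uv=\big(\int v^{(i)}\dd\mu_{n-r+i}\big)_{0\leq i<r}$. The matrix of $U$ on the monomials $x^j/j!$ is triangular with unit diagonal, and by Lemma~\ref{lem:factor} the corresponding solution operator is $K_r$. The operators $A$ and $V$ are therefore the same as for the Dirichlet problem of order $2n$. Hence the two quotients given by Lemma~\ref{lem:JP} are equal.
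\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We work on $(-1,1)$ and allow constants to depend on $M$, $T$ and $N$. By~\eqref{eq:D}, we have to expand $\log D_n(a)$.

Let $r=2N-1$ and write $a=a_*+a_{**}$, where $a_*$ contains the coefficients with $k\leq r$ and $a_{**}$ the remaining ones. By~\eqref{eq:ratios} and $\omega_{n,0}=1$, the value of $\eps$ for $a_*$ is at most $\eps_0/2$ for large $n$, and that for $a_{**}$ is at most $\delta=Cn^{-N}$. By Theorem~\ref{thm:linear}(i), the function $z\mapsto\log D_n(a_*+za_{**})$ is holomorphic and bounded by $1$ in the disc $|z|<\eps_0/(2\delta)$. The Schwarz lemma gives
\[
 \log D_n(a)=\log D_n(a_*)+\bo(n^{-N}).
\]

We now apply Lemma~\ref{lem:finite} to $a_*$. By the hypotheses and Gronwall's inequality, the functions $v_j^{(i)}$, $0\leq i,j<r$, are bounded in $C^{2N}$ uniformly in $n$. The measures $\mu_\alpha$ are even, so Taylor's formula and~\eqref{eq:moments} give
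\begin{equation}\label{eq:entries}
 \int v_j^{(i)}\dd\mu_{n-r+i}=\sum_{l=0}^{N-1}\frac{v_j^{(i+2l)}(0)}{(2l)!}\prod_{s=1}^l\frac{2s-1}{2(n-r+i)+2s+1}+\bo(n^{-N}).
\end{equation}
The term $l=0$ is $\delta_{ij}$, and the product in the $l$-th term is a rational function of $n$ of order $n^{-l}$. Thus $D_n(a_*)$ and its logarithm have expansions in powers of $1/n$ with remainder $\bo(n^{-N})$.

Assign the weight $k+s$ to $a_k^{(s)}(0)$. Differentiating~\eqref{eq:reduced} shows by induction that $v_j^{(i+2l)}(0)$ is a polynomial in these numbers, homogeneous of weight $i+2l-j$. Consider a term of the determinant in which the index $l_i$ is chosen in row $i$. It has weight $2\sum_il_i$ and is of order $n^{-\sum_il_i}$. Hence the coefficient of $n^{-j}$ in $D_n(a_*)$, and then in its logarithm, is a polynomial whose monomials have weight at most $2j$. This polynomial does not depend on $N$, as we see by taking coefficients independent of $n$ and using the uniqueness of asymptotic expansions.

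It remains to compute $d_1$, for which we take $N=2$ and $r=3$. By~\eqref{eq:entries},
\[
 d_1=\frac14\left[v_0''(0)+v_1'''(0)+v_2^{(4)}(0)\right].
\]
The initial conditions, equation~\eqref{eq:reduced} and its derivative give $v_0''(0)=0$, $v_1'''(0)=-a_2(0)$ and $v_2^{(4)}(0)=(a_1^2-a_1'-a_2)(0)$. Thus $d_1=\frac14(a_1^2-a_1'-2a_2)(0)$. Returning to $(0,T)$ replaces $a_k^{(s)}(0)$ by $(T/2)^{k+s}a_k^{(s)}(T/2)$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bog} T. Boggio, Sulle funzioni di Green d'ordine $m$, \emph{Rend. Circ. Mat. Palermo} \textbf{20} (1905), 97--135.

\bibitem{BW} A. B\"ottcher and H. Widom, From Toeplitz eigenvalues through Green's kernels to higher-order Wirtinger--Sobolev inequalities, \emph{Oper. Theory Adv. Appl.} \textbf{171} (2007), 73--87; arXiv:math/0412269.

\bibitem{BF} D. Buoso and P. Freitas, Sharp inequalities and asymptotics for polyharmonic eigenvalues, arXiv:2506.12791.

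\bibitem{BFK} D. Burghelea, L. Friedlander and T. Kappeler, On the determinant of elliptic boundary value problems on a line segment, \emph{Proc. Amer. Math. Soc.} \textbf{123} (1995), 3027--3038.

\bibitem{FL} P. Freitas and J. Lipovsk\'y, The determinant of one-dimensional polyharmonic operators of arbitrary order, arXiv:2001.04703.

\bibitem{GS} T. A. Garmanova and I. A. Sheipak, On sharp estimates of derivatives of even order, arXiv:2606.22646.

\bibitem{GM} F. Gesztesy and K. A. Makarov, (Modified) Fredholm determinants for operators with matrix-valued semi-separable integral kernels revisited, \emph{Integral Equations Operator Theory} \textbf{47} (2003), 457--497.

\bibitem{GV} R. Gopakumar and C. Vafa, On the gauge theory/geometry correspondence, \emph{Adv. Theor. Math. Phys.} \textbf{3} (1999), 1415--1443.

\bibitem{Kal} G. A. Kalyabin, Sharp estimates for derivatives of functions in the Sobolev classes $\mathring W_2^r(-1,1)$, \emph{Proc. Steklov Inst. Math.} \textbf{269} (2010), 137--142.

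\bibitem{KA} E. Katzav and M. Adda-Bedia, The spectrum of large powers of the Laplacian in bounded domains, \emph{J. Phys. A} \textbf{41} (2008), 022002; arXiv:0711.2518.

\bibitem{Mkr} R. L. Mkrtchyan, Nonperturbative universal Chern--Simons theory, \emph{J. High Energy Phys.} (2013), no.~9, 054; arXiv:1302.1507.

\bibitem{NIST} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{Per} V. Periwal, Topological closed-string interpretation of Chern--Simons theory, \emph{Phys. Rev. Lett.} \textbf{71} (1993), 1295--1298.

\bibitem{RS} D. B. Ray and I. M. Singer, $R$-torsion and the Laplacian on Riemannian manifolds, \emph{Adv. Math.} \textbf{7} (1971), 145--210.

\bibitem{Sim} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005.

\bibitem{Sze} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

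\bibitem{VP} Ch.-J. de la Vall\'ee Poussin, Sur l'\'equation diff\'erentielle lin\'eaire du second ordre. D\'etermination d'une int\'egrale par deux valeurs assign\'ees. Extension aux \'equations d'ordre $n$, \emph{J. Math. Pures Appl.} (9) \textbf{8} (1929), 125--144.

\end{thebibliography}

\end{document}
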